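\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

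\begin{document}

\title[Tensor products of uniform algebras]{The Daugavet property in projective tensor products of uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the projective tensor product of two strongly tight uniform algebras with the Daugavet property has this property if and only if both are $C(K)$-spaces. This class contains $R(K)$ and $A(K)$ for compact planar sets and the algebras of strictly pseudoconvex domains. In particular, $A(\D)\pten A(\D)$ and $A(\D)\pten C[0,1]$ fail the Daugavet property. So do $H^\infty\pten H^\infty$ and $(L_1/H^1_0)\iten L_1$. Thus both halves of Werner's tensor product question have a negative answer among the classical Daugavet spaces. We also show that the projective square of a polydisc algebra has the Daugavet property exactly when there are infinitely many variables, and that the square of the analytic algebra of an ordered group has it exactly when there is no least positive element.
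\end{abstract}

\maketitle

\section{Introduction}

D.~Werner's survey \cite[Section 6, Question 3]{W} raised the problem of whether the projective and the injective tensor products of two spaces with the Daugavet property have this property. One such factor is not enough \cite{KKW}, but with two of them the answers were positive for many years. Rueda Zoca, Tradacete and Villanueva \cite{RTV} settled the projective product of two $L_1$-preduals and the injective product of two $L_1$-spaces. Their results were extended in \cite{MR,R} by means of the weak operator Daugavet property (WODP). Dantas, Jung and Rueda Zoca \cite{DJR} studied the pointwise problem and found products $C(K)\pten Y$ with a weakly dense set of Daugavet points. Recently, Hamad showed that the Daugavet property does not imply the WODP \cite{H1}. He then answered Werner's question in the negative, using two real spaces built for the purpose by a sequence of finite-dimensional extensions \cite{H2}.

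Besides $C(K)$ and $L_1(\mu)$, the standard examples of Daugavet spaces are the uniform algebras whose Choquet boundary has no isolated points \cite{Wo,W0}, such as the disc algebra $A(\D)$ and $H^\infty$, together with the predual $L_1/H^1_0$ of the latter. None of the above results decides the following question.

\begin{center}
{\it Does the theorem for $C(K)\pten C(L)$ extend to the classical uniform algebras?}
\end{center}

We answer it completely for a large class. Given a uniform algebra $A$ on $K$ and $c\in C(K)$, the \emph{Hankel operator} $S_c\colon A\to C(K)/A$ is defined by $S_cf=cf+A$. The algebra is \emph{strongly tight} if every $S_c$ is compact. Examples are $C(K)$, the algebras $R(K)$ and $A(K)$ for an arbitrary compact set $K\subseteq\C$, and $A(\Omega)$ for a bounded strictly pseudoconvex domain $\Omega\subseteq\C^n$ with $C^2$ boundary (see \cite{CG,Sa}).

\begin{theoremA}
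Let $A$ and $B$ be strongly tight uniform algebras on $K$ and $L$, both with the Daugavet property. Then $A\pten B$ has the Daugavet property if and only if $A=C(K)$ and $B=C(L)$.
\end{theoremA}

Within this class, therefore, the case treated in \cite{RTV} is the only positive one. Theorem A follows from two obstructions, which have different proofs. By a \emph{function algebra} on $K$ we mean a closed unital subalgebra of $C(K)$; it need not separate points.

\begin{theoremB}
Let $A$ and $B$ be function algebras.
\begin{itemize}
\item[(1)] If each of them contains a function $g$ such that $S_{\bar g}$ is compact and non-zero, then $A\pten B$ fails the Daugavet property.
\item[(2)] If $A$ is not self-adjoint and $S_{\bar f}$ is compact for every $f\in A$, then $A\pten Y$ fails the Daugavet property for every $L_1$-predual $Y$ with $\dim Y\geq2$.
\end{itemize}
\end{theoremB}

By (2), the product of two Daugavet spaces may fail the property even when one of them is $C[0,1]$, which has the WODP. The proofs also apply to $H^\infty$ and to injective products of its predual (Corollary \ref{cor:classical}). Nevertheless, Daugavet points are weakly dense in the unit ball of the projective product of any two Daugavet uniform algebras (Proposition \ref{prop:points}).

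Some hypothesis on the algebras is needed in Theorem A. In Section \ref{sec:wodp} we find the dividing line in two natural families. Let $A(\D^\infty)$ be the closure in $C(\T^\N)$ of the analytic polynomials. For a non-zero linearly ordered discrete abelian group $\Gamma$ with dual group $G$, let $A_\Gamma$ be the closed span in $C(G)$ of the characters $e_\gamma$ with $\gamma\geq0$. All these algebras have the Daugavet property.

\begin{theoremC}
\leavevmode
\begin{itemize}
\item[(1)] For $1\leq n\leq\infty$, the space $A(\D^n)\pten A(\D^n)$ has the Daugavet property if and only if $n=\infty$.
\item[(2)] The space $A_\Gamma\pten A_\Gamma$ has the Daugavet property if and only if $\Gamma$ has no least strictly positive element.
\end{itemize}
\end{theoremC}

We do not have a characterization valid for all uniform algebras.

The idea behind Theorem B is as follows. The state space of an algebra which is not self-adjoint contains complex affine discs; for $A(\D)$ this is the inequality $|f(0)|+\frac12|f'(0)|\leq\|f\|$. When a Hankel operator is compact, an extremal disc cannot be approximated by singular ones. Building such discs into a bilinear form, we obtain a weak-star open set of forms which violates the Daugavet property.

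We now fix the notation. All spaces and tensor products are \emph{complex}. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, and $m$ for normalized Lebesgue measure on $\T$. A \emph{slice} of $B_X$ is a non-empty set $\{x\in B_X:\re x^*(x)>\alpha\}$. A point $x\in S_X$ is a \emph{Daugavet point} if $\sup_{y\in S}\|x+y\|=2$ for every slice $S$. The space has the \emph{Daugavet property} if $\|\mathrm{Id}+T\|=1+\|T\|$ for all rank-one operators $T$ or, equivalently, if every point of $S_X$ is a Daugavet point \cite{KSSW}. The last condition depends only on the underlying real space, so the following result is available for complex scalars.

\begin{lemma}[{\cite[Lemma 3]{S}}]\label{lem:shv}
Let $Z$ have the Daugavet property. If $z\in S_Z$ and $W\subseteq B_Z$ is non-empty and relatively weakly open, then $\sup_{w\in W}\|z+w\|=2$. The same holds for $z\in S_{Z^*}$ and non-empty relatively weak-star open sets $W\subseteq B_{Z^*}$.
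\end{lemma}

We identify $(X\pten Y)^*$ with the bounded bilinear forms on $X\times Y$ and with $\mathcal L(X,Y^*)$. We fix a free ultrafilter $\UU$ on $\N$. If $A$ is a function algebra on $K$, the ultrapower $C(K)_\UU$ is a commutative unital $C^*$-algebra. Hence $A_\UU$ is a function algebra on its spectrum, and it contains $A$ as the constant sequences. An element $(c_k)$ of $C(K)_\UU$ belongs to $A_\UU$ exactly when $\lim_\UU\dist(c_k,A)=0$. For $\sigma\in A^*$ we put $\sigma_\UU((f_k))=\lim_\UU\sigma(f_k)$. We refer to \cite{G} for uniform algebras.

\section{The Results}

A \emph{state} of a function algebra $A$ is a functional with $\varphi(1)=\|\varphi\|=1$, that is, one represented by a probability measure. We call $(\varphi,\psi)\in A^*\times A^*$ a \emph{disc} of $A$ if $\varphi+\zeta\psi$ is a state for every $\zeta\in\T$. Equivalently,
\[
\varphi(1)=1\qquad\text{and}\qquad|\varphi(f)|+|\psi(f)|\leq\|f\|\quad(f\in A).
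\]
The discs form a weak-star compact set, invariant under rotations of $\psi$. For $g\in A$ we let $M(g)$ be the maximum of $|\psi(g)|$ over all discs.

\begin{lemma}\label{lem:discs}
Let $A$ be a function algebra and $g\in A$.
\begin{itemize}
\item[(a)] If $\bar g\notin A$, then $M(g)>0$.
\item[(b)] For every $\eta>0$ there are $h_1,\dots,h_n\in A$ with $\re h_j\geq0$, numbers $\zeta_1,\dots,\zeta_n\in\T$ and $c\in\C$ such that
\[
\Big\|M(g)-\sum_jh_j\Big\|<\eta\qquad\text{and}\qquad\Big\|g-c-\sum_j\zeta_jh_j\Big\|<\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a). Take a measure $\nu$ of norm one which annihilates $A$ but not $\bar g$. Let $\varphi$ and $\psi$ be the functionals given by $|\nu|$ and $\bar\nu/2$. Then $\varphi+\zeta\psi$ is represented by the probability measure $|\nu|+\re(\zeta\bar\nu)$, and $\psi(g)\neq0$.

(b). The pairs $(\sum h_j,\,c+\sum\zeta_jh_j)$ form a convex cone in $A\times A$. If $(M(g),g)$ is not in its closure, there are $\varphi,\psi\in A^*$ such that $\re(\varphi(u)+\psi(v))$ is non-negative on the cone and negative at $(M(g),g)$. Thus $\psi(1)=0$, and $\re(\varphi+\zeta\psi)(h)\geq0$ whenever $\re h\geq0$. Taking $h=\pm i$ and $h=1-f$ with $f\in B_A$, we get $\|\varphi+\zeta\psi\|=\varphi(1)$ for all $\zeta\in\T$. Hence $\varphi(1)>0$, and after normalizing $(\varphi,\psi)$ is a disc. But $M(g)+\re\psi(g)<0$, which is impossible.
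\end{proof}

Discs obey an inequality of Schwarz--Pick type.

\begin{lemma}\label{lem:schwarz}
Let $(\varphi,\psi)$ be a disc of $A$ and $x\in B_A$. Then
\begin{equation}\label{eq:schwarz}
2|\psi(x)|\leq1-|\varphi(x)|^2.
\end{equation}
If $\psi(x)=\frac12$ and $\zeta\in\T$, then every probability measure representing $\varphi+\zeta\psi$ is concentrated on $\{|x|=1\}$.
\end{lemma}

\begin{proof}
The state $p\mapsto(\varphi+\zeta\psi)(p\circ x)$ of $A(\D)$ is represented by a probability measure $\mu_\zeta$ on $\T$. Its moments $\int z^n\,d\mu_\zeta$ are affine in $\zeta$ for $n\geq0$, and hence affine in $\bar\zeta$ for $n\leq0$. Put $\mu=\frac13\sum_{\zeta^3=1}\mu_\zeta$ and $\nu=\frac13\sum_{\zeta^3=1}\zeta\mu_\zeta$. Comparing moments, we see that $\nu$ annihilates $A(\D)$ and that
\[
\mu_\zeta=\mu+\zeta\bar\nu+\bar\zeta\nu\qquad(\zeta\in\T).
\]
Since all these measures are positive, $2|\nu|\leq\mu$. With $a=\varphi(x)=\int z\,d\mu$ we have
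\[
\overline{\psi(x)}=\int\bar z\,d\nu=\int\bar z(1-\bar az)^2\,d\nu,
\]
and so $2|\psi(x)|\leq\int|1-\bar az|^2\,d\mu=1-|a|^2$.

Suppose that $\psi(x)=\frac12$. Then $2\nu=z\mu$, so $z\mu$ annihilates $A(\D)$ and $\mu=m$. Thus $\mu_\zeta$ has density $1+\re(\bar\zeta z)$, which is continuous and has a zero. If $\Lambda$ represents $\varphi+\zeta\psi$, then $\mu_\zeta$ is obtained by sweeping the distribution of $x$ under $\Lambda$ onto $\T$ with the Poisson kernel. If $\Lambda(\{|x|<1\})$ were positive, $\mu_\zeta$ would dominate a positive multiple of $m$, which it does not.
\end{proof}

Let $y\in B_A$. The functions $q_n=((1+y)/2)^n$ converge boundedly and pointwise to the indicator of $\{y=1\}$. So, if $\chi\in A^*$ is represented by a measure $\mu$, the functional
\[
\chi^y(f):=\lim_n\chi(q_nf)=\int_{\{y=1\}}f\,d\mu\qquad(f\in A)
\]
does not depend on $\mu$ and is linear in $\chi$. Choosing $\|\mu\|=\|\chi\|$, we obtain
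\begin{equation}\label{eq:split}
\|\chi^y\|+\|\chi-\chi^y\|\leq\|\chi\|.
\end{equation}

\begin{lemma}\label{lem:square}
Let $A$ and $B$ be function algebras and let $T$ be a bilinear form on $A\times B$ with $\|T\|\leq1$. Let $x\in B_A$ and $y\in B_B$, and suppose that $T(1,1)=T(1,y)=1$. Then $T(x,1)=1$ if and only if $T(x,y)=1$.
\end{lemma}

\begin{proof}
Write $T_f=T(f,\cdot)\in B^*$. For $h\in\{1,y\}$ put
\[
\varphi(f)=T_f^y(1)=T_f^y(y),\qquad\psi_h(f)=(T_f-T_f^y)(h),
\]
so that $T(f,h)=\varphi(f)+\psi_h(f)$. The state $T_1$ takes the value $1$ at $y$, so its representing probabilities are concentrated on $\{y=1\}$. Hence $\varphi(1)=1$, and both pairs $(\varphi,\psi_h)$ are discs by \eqref{eq:split}. If $T(x,h)=1$ for one of the two choices of $h$, then \eqref{eq:schwarz} gives
\[
1\leq|\varphi(x)|+\tfrac12(1-|\varphi(x)|^2),
\]
that is, $|\varphi(x)|=1$. Using \eqref{eq:schwarz} again, $\psi_1(x)=\psi_y(x)=0$. Therefore $T(x,1)=T(x,y)$.
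\end{proof}

We now make precise the statement that a disc cannot be approximated by singular ones.

\begin{definition}
A function algebra $A$ is \emph{anchored} if there are $g\in A$, a disc $(\varphi,\psi)$ with $\psi(g)\neq0$ and a state $\sigma$ with the following property. Whenever $(\Phi,\Psi)$ is a disc of $A_\UU$ with $\Psi(g)=\psi(g)$, and $x\in B_{A_\UU}$ satisfies $\sigma_\UU(x)=1$, we have $\Phi(x)=1$.
\end{definition}

An anchored algebra is infinite-dimensional. Indeed, finite-dimensional function algebras are self-adjoint, and every disc of a self-adjoint algebra has $\psi=0$.

\begin{proposition}\label{prop:anchored}
A function algebra $A$ is anchored in each of these cases:
\begin{itemize}
\item[(a)] $S_{\bar g}$ is compact and non-zero for some $g\in A$;
\item[(b)] $A$ is $A(\D^n)$ or $H^\infty(\D^n)$ with $n<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin by choosing the data. In case (a) we have $\bar g\notin A$, so there is a disc with $\psi(g)=M(g)>0$. Choose measures $\nu_j$ in the unit ball of $A^\perp$ such that $\{S_{\bar g}^*\nu_j:j\in\N\}$ is norm dense in the totally bounded set $S_{\bar g}^*(B_{A^\perp})$. Let $\sigma$ be a probability measure with $\nu_j\ll\sigma$ for all $j$. In case (b) we put
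\[
g=\frac1n\sum_{j=1}^nz_j,\qquad\varphi(f)=\sigma(f)=f(0),\qquad\psi(f)=\frac12\sum_{j=1}^n\partial_jf(0).
\]
The Schwarz--Pick lemma for $w\mapsto f(w,\dots,w)$ shows that $(\varphi,\psi)$ is a disc, and $\psi(g)=\frac12=M(g)$ by \eqref{eq:schwarz}.

Let $(\Phi,\Psi)$ and $x=(x_k)$ be as in the definition, with $x_k\in B_A$. Let $\Lambda_\zeta$ be a probability measure representing $\Phi+\zeta\Psi$, and put
\[
\nu=\frac13\sum_{\zeta^3=1}\zeta\Lambda_\zeta.
\]
Then $\nu$ annihilates $A_\UU$ and $\bar\nu$ represents $\Psi$.

\medskip\noindent
{\it Claim:} $\bar g(1-x)$ agrees $|\nu|$-almost everywhere with an element of $A_\UU$.
\medskip

In case (a), $\int|1-x_k|^2\,d\sigma\leq2-2\re\sigma(x_k)$ tends to $0$ along $\UU$. Hence $\lim_\UU\int\bar g(1-x_k)\,d\nu_j=0$ for each $j$, and by total boundedness the limit is uniform in $j$. This says that $\lim_\UU\|S_{\bar g}(1-x_k)\|=0$, so $\bar g(1-x)\in A_\UU$.

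In case (b), setting the variables equal to zero one at a time, we can write each $f\in A$ as $f(0)+\sum z_jf_j$ with $f_j\in A$ and $\|f_j\|\leq2\|f\|$. Since $\lim_\UU x_k(0)=1$, we get $1-x=\sum z_jF_j$ with $F_j\in A_\UU$. By Lemma \ref{lem:schwarz}, $\nu$ is concentrated on $\{|g|=1\}$. On this set $z_j=g$ for every $j$, so $\bar g(1-x)=\sum F_j$ there. This proves the claim.

The function $1-((1+x)/2)^r$ is the product of $1-x$ and an element of $A_\UU$. By the claim,
\[
\overline{(\Psi-\Psi^x)(g)}=\int_{\{x\neq1\}}\bar g\,d\nu=\lim_{r\to\infty}\int\bar g\Big(1-\Big(\frac{1+x}2\Big)^r\Big)\,d\nu=0.
\]
Thus $\Psi^x(g)=M(g)>0$. Now $\Phi^x+\zeta\Psi^x$ is represented by the restriction of $\Lambda_\zeta$ to $\{x=1\}$. The mass $\Phi^x(1)+\zeta\Psi^x(1)$ of this restriction is real for all $\zeta\in\T$, so it is a constant $\lambda\in[0,1]$. Moreover $\lambda>0$, because $\Psi^x\neq0$. Hence $(\Phi^x/\lambda,\Psi^x/\lambda)$ restricts to a disc of $A$, and so
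\[
M(g)=\Psi^x(g)\leq\lambda M(g).
\]
Therefore $\lambda=1$. All the $\Lambda_\zeta$ are then concentrated on $\{x=1\}$, and $\Phi(x)=1$.
\end{proof}

The next lemma is a standard use of peak functions; compare \cite{NW}.

\begin{lemma}\label{lem:peak}
Let $A$ be an infinite-dimensional function algebra on $K$, let $\mu$ be a finite positive measure on $K$ and let $\eps>0$. There are $s\in K$ and $a_0,a_1\in A$ with
\[
|a_0|+|a_1|\leq1,\qquad a_1(s)=1,\qquad\int|1-a_0|\,d\mu<\eps.
\]
\end{lemma}

\begin{proof}
Passing to a quotient of $K$, we may assume that $A$ separates points. The Choquet boundary is infinite, so one of its points $s$ has a neighbourhood $V$ with $\mu(V)<\eps/4$. By the Bishop--de Leeuw theorem there is $u\in B_A$ with $u(s)=1$ and $|u|\leq\frac12$ off $V$. For $0<r<1$ the function $y=(r-u)/(1-ru)$ belongs to $B_A$ and satisfies $y(s)=-1$. As $r\to1$ it tends to $1$ uniformly off $V$. Take $a_0=(1+y)^2/4$ and $a_1=(1-y)^2/4$ with $r$ close to $1$.
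\end{proof}

In view of Proposition \ref{prop:anchored}, the following result contains part (1) of Theorem B.

\begin{theorem}\label{thm:two}
If $A$ and $B$ are anchored function algebras, then $A\pten B$ fails the Daugavet property.
\end{theorem}

\begin{proof}
Let $g_A,\varphi_A,\psi_A,\sigma_A$ and $g_B,\varphi_B,\psi_B,\sigma_B$ be the data of the two algebras. Lemma \ref{lem:peak} gives points $s_k$ and functions $a_{0,k},a_{1,k}\in A$ with
\begin{equation}\label{eq:peaks}
|a_{0,k}|+|a_{1,k}|\leq1,\qquad a_{1,k}(s_k)\to1,\qquad\varphi_A(a_{0,k})\to1.
\end{equation}
Applying $|\varphi_A(f)|+|\psi_A(f)|\leq\|f\|$ to $f=a_{0,k}+\zeta a_{1,k}$, we see that $\varphi_A(a_{1,k})$, $\psi_A(a_{0,k})$ and $\psi_A(a_{1,k})$ tend to $0$. Choose $t_k$, $b_{0,k}$ and $b_{1,k}$ for $B$ in the same way, and define
\[
Q_k(f,h)=\varphi_A(f)\varphi_B(h)+\psi_A(f)h(t_k)+f(s_k)\psi_B(h).
\]
For $f\in B_A$ and $h\in B_B$ put $\alpha=|\varphi_A(f)|$ and $\beta=|\varphi_B(h)|$. By \eqref{eq:schwarz},
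\[
|Q_k(f,h)|\leq\alpha\beta+\frac{1-\alpha^2}2+\frac{1-\beta^2}2=1-\frac{(\alpha-\beta)^2}2\leq1.
\]
The values of $Q_k$ at the five pairs
\begin{equation}\label{eq:five}
(1,1),\quad(1,b_{0,k}),\quad(a_{0,k},1),\quad(g_A,b_{1,k}),\quad(a_{1,k},g_B)
\end{equation}
converge to $1$, $1$, $1$, $\psi_A(g_A)$ and $\psi_B(g_B)$, respectively.

Suppose that $A\pten B$ has the Daugavet property. By Lemma \ref{lem:shv} there are forms $T_k$ of norm at most one which differ from $Q_k$ by less than $1/k$ at the pairs \eqref{eq:five} and satisfy $\|T_k-\sigma_A\otimes\sigma_B\|>2-1/k$. So there are $x_k\in B_A$ and $y_k\in B_B$ with
\[
\sigma_A(x_k)\sigma_B(y_k)\to1\qquad\text{and}\qquad T_k(x_k,y_k)\to-1.
\]
Multiplying $x_k$ and $y_k$ by conjugate unimodular scalars, we may assume that $\sigma_A(x_k)\to1$ and $\sigma_B(y_k)\to1$.

Let $T((f_k),(h_k))=\lim_\UU T_k(f_k,h_k)$, a form of norm at most one on $A_\UU\times B_\UU$. Let $x,y,a_i,b_i$ be the classes of the corresponding sequences. Then $T(1,1)=T(1,b_0)=1$ and $T(x,y)=-1$. Since $|b_0|+|b_1|\leq1$, the pair $(T(\cdot,b_0),T(\cdot,b_1))$ is a disc of $A_\UU$, and $T(g_A,b_1)=\psi_A(g_A)$. As $A$ is anchored, $T(x,b_0)=1$. Lemma \ref{lem:square}, applied to $x$ and $b_0$, gives $T(x,1)=1$. By symmetry, $T(1,y)=1$. Now Lemma \ref{lem:square}, applied to $x$ and $y$, gives $T(x,y)=1$, a contradiction.
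\end{proof}

An $L_1$-predual provides no anchor, so part (2) of Theorem B needs another argument. Its first step is to find a slice on which given Hankel operators are small.

\begin{lemma}\label{lem:slice}
Let $A$ be a function algebra, let $f_1,\dots,f_n\in A$ be such that each $S_{\bar f_j}$ is compact, and let $\eps>0$. There are $\chi\in S_{A^*}$ and $\delta>0$ such that $\dist(\bar f_jx,A)<\eps$ for all $j$ whenever $x\in B_A$ and $|\chi(x)|>1-\delta$.
\end{lemma}

\begin{proof}
We regard $A^{**}$ as a weak-star closed subalgebra of the commutative von Neumann algebra $C(K)^{**}$. Multiplication is separately weak-star continuous there, and conjugation is weak-star continuous.

We use a classical description of extreme points (see \cite{P}): an element $x$ of the unit ball of a function algebra fails to be extreme exactly when $|x|+|h|\leq1$ for some non-zero $h$ in the algebra. Indeed, if $|x\pm u|\leq1$, then $|x|^2+|u|^2\leq1$ and we can take $h=u^2/2$; the converse is clear. Since $1-|x|^r\leq r(1-|x|)$ for $r\in\N$, powers of extreme points are extreme.

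Let $E$ be the weak-star closure of the set of extreme points of $B_{A^{**}}$. It contains $1$, and it contains the limit of every decreasing net of its idempotents. By Zorn's lemma there is a minimal idempotent $e\in E$, possibly zero.

\medskip\noindent
{\it Claim:} $eA^{**}$ is self-adjoint.
\medskip

We may assume that $e\neq0$. Let $y$ be an extreme point of the unit ball of $eA^{**}$, and let $(x_\alpha)$ be a net of extreme points of $B_{A^{**}}$ converging to $e$. Since $A^{**}=eA^{**}\oplus_\infty(1-e)A^{**}$, the points $y^r+(1-e)x_\alpha$ are extreme. Hence $y^r\in E$ for all $r\geq1$. The weak-star closure of $\{y^r:r\geq1\}$ is a compact semigroup with separately continuous multiplication, so it contains an idempotent by the Ellis--Numakura lemma. This idempotent lies in $E\cap eA^{**}$, and by minimality it equals $e$. It follows that $e=yy'$, where $y'$ belongs to the weak-star closure of $\{e,y,y^2,\dots\}$. As $|y|,|y'|\leq e$, we obtain $\bar y=y'\in eA^{**}$. The claim now follows from the Krein--Milman theorem.

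By the claim, $\bar f_je\in A^{**}$, that is, $S_{\bar f_j}^{**}e=0$. By compactness, the operators $S_{\bar f_j}^{**}$ are weak-star to norm continuous on $B_{A^{**}}$. Thus
\[
W=\{x\in B_{A^{**}}:\|S_{\bar f_j}^{**}x\|<\eps\ \text{for all }j\}
\]
is a relatively weak-star open set containing $e$, and so it contains an extreme point. By Choquet's lemma, $W$ contains a weak-star slice. Since $W$ is invariant under rotations, we are done.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
Choose $g\in B_A$ with $\bar g\notin A$ and a disc $(\varphi,\psi)$ with $\psi(g)=M:=M(g)>0$. Let $\mathcal H$ be the countable set formed by $g$ and the functions given by Lemma \ref{lem:discs}(b) for $\eta=1,\frac12,\frac13,\dots$. By Lemma \ref{lem:slice} there are $\chi_k\in S_{A^*}$ and $0<\delta_k<1/k$ such that, for every sequence $(x_k)$ in $B_A$,
\begin{equation}\label{eq:slices}
|\chi_k(x_k)|>1-\delta_k\ \text{for all }k\ \Longrightarrow\ \dist(\bar hx_k,A)\to0\ \text{for all }h\in\mathcal H.
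\end{equation}

Write $Y^*=L_1(\mu)$ and $Y^{**}=L_\infty(\mu)$, and take disjointly supported $u_0,u_1\in S_{L_1(\mu)}$. The operator
\[
Q\colon A\to L_1(\mu),\qquad Qf=\varphi(f)u_0+\psi(f)u_1,
\]
has norm one. By the principle of local reflexivity there are $y_{0,k},y_{1,k}\in Y$ with $\|y_{0,k}+\zeta y_{1,k}\|\leq1$ for all $\zeta\in\T$, such that $u_i(y_{j,k})$ tends to $1$ if $i=j$ and to $0$ otherwise. As elements of $L_\infty(\mu)$ they satisfy $|y_{0,k}|+|y_{1,k}|\leq1$.

Suppose that $A\pten Y$ has the Daugavet property. Applying Lemma \ref{lem:shv} to neighbourhoods of $Q$, we find contractions $T_k\colon A\to L_1(\mu)$ with
\[
\langle T_k1,y_{0,k}\rangle\to1,\qquad\langle T_kg,y_{1,k}\rangle\to M,\qquad\|T_k+\chi_k\otimes u_0\|>2-\delta_k.
\]
The last condition gives $x_k\in B_A$ with $\|T_kx_k\|>1-\delta_k$ and $|\chi_k(x_k)|>1-\delta_k$. By \eqref{eq:slices}, the element $x=(x_k)$ satisfies $\bar hx\in A_\UU$ for all $h\in\mathcal H$.

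For $f=(f_k)\in A_\UU$ put $\Phi(f)=\lim_\UU\langle T_kf_k,y_{0,k}\rangle$, and define the seminorms
\[
N_0(f)=\lim_\UU\int|T_kf_k|\,(1-|y_{1,k}|)\,d\mu,\qquad N_1(f)=\lim_\UU\int|T_kf_k|\,|y_{1,k}|\,d\mu.
\]
We have $|\Phi|\leq N_0$ and $N_0+N_1\leq\|\cdot\|$. Moreover,
\begin{equation}\label{eq:values}
\Phi(1)=1,\qquad N_1(1)=0,\qquad N_1(g)\geq M,\qquad N_0(x)+N_1(x)=1.
\end{equation}

We need two inequalities for $N_1$. If $h\in A_\UU$, $\re h\geq0$ and $t>0$, then
\[
1-t\re\Phi(h)+tN_1(h)\leq\|1-th\|\leq(1+t^2\|h\|^2)^{1/2}.
\]
Letting $t\to0$, we obtain
\begin{equation}\label{eq:herglotz}
N_1(h)\leq\re\Phi(h)\qquad\text{whenever }\re h\geq0.
\end{equation}
The second inequality is the complex uniform convexity of $L_1$, due to Globevnik \cite{Gl}. For $a\geq0$ and $b\in\C$, integrating separately the moduli of the real and imaginary parts gives $\int|a+\omega b|\,dm(\omega)\geq(a^2+|b|^2/4)^{1/2}$. By Minkowski's inequality,
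\begin{equation}\label{eq:convex}
\int N_1(f+\omega f')\,dm(\omega)\geq\big(N_1(f)^2+\tfrac14N_1(f')^2\big)^{1/2}\qquad(f,f'\in A_\UU).
\end{equation}
Here the limit along $\UU$ passes through the integral because the integrands are uniformly Lipschitz in $\omega$.

\medskip\noindent
{\it Claim:} $N_1(xf)=0$ for every $f\in A_\UU$.
\medskip

Assume that $\|f\|\leq1$ and put $w=xf$. Let $h_1,\dots,h_n\in\mathcal H$ correspond to one of our values of $\eta$, and put $p_j=\re h_j$. Then $wp_j\in A_\UU$, and $h_j+\omega wp_j$ has non-negative real part for every $\omega\in\T$. Averaging \eqref{eq:herglotz} over $\omega$ and using \eqref{eq:convex}, we get
\[
\big(N_1(h_j)^2+\tfrac14N_1(wp_j)^2\big)^{1/2}\leq\re\Phi(h_j).
\]
Summing over $j$ and using the triangle inequality in $\mathbb R^2$,
\[
\Big(\sum_jN_1(h_j)\Big)^2+\frac14\Big(\sum_jN_1(wp_j)\Big)^2\leq(M+\eta)^2.
\]
By the choice of the $h_j$ and by \eqref{eq:values}, the first sum is at least $N_1(g)-\eta\geq M-\eta$, and the second is at least $MN_1(w)-\eta$. Letting $\eta\to0$ proves the claim.

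In particular $N_1(x)=0$, so $N_0(x)=1$. Put $v=g-x^2\bar g$. Since $x\bar g\in A_\UU$, we have $v\in A_\UU$, and the claim gives $N_1(x\pm tv)=tN_1(g)\geq tM$ for $t>0$. For $0<t\leq\frac12$ we have, pointwise,
\[
|x\pm tv|^2=|x|^2\pm2t(1-|x|^2)\re(\bar xg)+t^2|v|^2\leq1+4t^2.
\]
For one of the two signs, $N_0(x\pm tv)\geq N_0(x)=1$. With that sign,
\[
1+tM\leq N_0(x\pm tv)+N_1(x\pm tv)\leq\|x\pm tv\|\leq1+2t^2,
\]
which is false for small $t>0$.
\end{proof}

For the positive half of Theorem A we recall the property introduced in \cite[Definition 5.2]{MR}.

\begin{definition}\label{def:wodp}
A Banach space $X$ has the \emph{WODP} if for all $x_1,\dots,x_n\in S_X$, $x'\in B_X$, $\eps>0$ and every slice $S$ of $B_X$ there are $x\in S$ and $R\in\mathcal L(X)$ with $\|R\|\leq1+\eps$, $\|Rx-x'\|<\eps$ and $\|Rx_i-x_i\|<\eps$ for all $i$.
\end{definition}

If $X$ and $Y$ have the WODP, then $X\pten Y$ has the Daugavet property \cite[Remark 5.3 and Theorem 5.4]{MR}. Hence, by Theorem \ref{thm:two}, every anchored algebra fails the WODP. This applies in particular to $A(\D)$ and $H^\infty$.

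\begin{proof}[Proof of Theorem A]
An $L_1$-predual with the Daugavet property has the WODP \cite[Proposition 5.9]{MR}, which gives the sufficiency. Conversely, suppose that $A\neq C(K)$. By the Stone--Weierstrass theorem there is $g\in A$ with $\bar g\notin A$, so $S_{\bar g}\neq0$. If $B\neq C(L)$, the same holds for $B$ and Theorem B(1) applies. If $B=C(L)$, then $B$ is an infinite-dimensional $L_1$-predual and Theorem B(2) applies.
\end{proof}

The two proofs also cover $H^\infty$ and its predual.

\begin{corollary}\label{cor:classical}
The following spaces fail the Daugavet property:
\begin{itemize}
\item[(a)] $H^\infty(\Omega_1)\pten H^\infty(\Omega_2)$, where each $\Omega_i$ is a bounded plane domain or a finite-dimensional polydisc;
\item[(b)] $H^\infty\pten Y$, where $Y$ is an $L_1$-predual with $\dim Y\geq2$;
\item[(c)] $(L_1/H^1_0)\iten(L_1/H^1_0)$ and $(L_1/H^1_0)\iten L_1[0,1]$.
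\end{itemize}
\end{corollary}

\begin{proof}
(a). For a bounded plane domain $\Omega$, regard $H^\infty(\Omega)$ as a subalgebra of $C_b(\Omega)$. The Cauchy transform $\mathcal Cf(z)=\frac1\pi\int_\Omega f(w)(z-w)^{-1}\,dA(w)$ is a compact operator from $H^\infty(\Omega)$ to $C_b(\Omega)$ by the Arzel\`a--Ascoli theorem, and $\bar zf-\mathcal Cf$ is holomorphic. Thus $S_{\bar z}$ is compact and non-zero. Now apply Proposition \ref{prop:anchored} and Theorem \ref{thm:two}.

(b). In the proof of Theorem B(2), compactness was used only to obtain \eqref{eq:slices}. Regard $H^\infty$ as a subalgebra of $L_\infty(\T)$, and take $g=z$, $\varphi(f)=f(0)$ and $\psi(f)=f'(0)/2$. Since $M(z)=\frac12$ in both $A(\D)$ and $H^\infty$, we can choose $\mathcal H\subseteq A(\D)$. If $x\in B_{H^\infty}$ and $|\hat x(k)|>1-\delta$, then $\sum_{j<k}|\hat x(j)|\leq\sqrt{2k\delta}$, so $\dist(x,z^kH^\infty)\leq\sqrt{2k\delta}$. Also, $\bar pz^kH^\infty\subseteq H^\infty$ for every polynomial $p$ of degree at most $k$. Hence \eqref{eq:slices} holds with $\chi_k(f)=\hat f(k)$ and $\delta_k=(k+1)^{-2}$.

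(c). Put $X=L_1/H^1_0$, so that $X^*=H^\infty$. The two spaces are isometric to subspaces of the bilinear forms on $H^\infty\times H^\infty$ and of $\mathcal L(H^\infty,L_1[0,1])$, respectively.

For the first one, use the data of Proposition \ref{prop:anchored}(b). The functions in \eqref{eq:peaks} can be taken from $A(\D)$, and then by continuity the points $s_k,t_k$ can be taken in $\D$. Thus $Q_k$ and $\sigma_A\otimes\sigma_B$ belong to $X\otimes X$.

For the second one, use the data of (b), with $u_0,u_1\in L_1[0,1]$ disjointly supported of norm one, and with $y_{i,k}\in L_\infty[0,1]$ equal to the conjugate of the sign of $u_i$. Then $Q$ and $\chi_k\otimes u_0$ belong to $X\otimes L_1[0,1]$.

In either case, if the injective product had the Daugavet property, the first half of Lemma \ref{lem:shv} would provide the required $T_k$, and the same contradictions would follow.
\end{proof}

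Although the products in Theorem B(1) fail the Daugavet property, they have many Daugavet points when both factors have that property. The following argument combines Lemma \ref{lem:peak} with ideas from \cite[Corollary 2.9 and Proposition 2.11]{DJR}.

\begin{proposition}\label{prop:points}
Let $A$ and $B$ be function algebras with the Daugavet property. Every convex combination of slices of $B_{A\pten B}$ contains a Daugavet point. In particular, such points are weakly dense in $B_{A\pten B}$.
\end{proposition}

\begin{proof}
Given a convex combination $\sum_{i=1}^n\lambda_iS_i$ of slices, choose $x_i\in B_A$ and $y_i\in B_B$ with $x_i\otimes y_i\in S_i$. Let $T_i$ be the form defining $S_i$. Apply Lemma \ref{lem:peak} to the sum of the variations of measures representing the functionals $T_i(\cdot,y_i)$, and replace $x_i$ by $x_ia_0+a_1$. This changes $x_i$ by at most $2|1-a_0|$ pointwise, so we can keep $x_i\otimes y_i$ in $S_i$. Doing the same in $B$, we may assume that $x_i(s)=y_i(t)=1$ for all $i$ and some points $s,t$. Then $z=\sum\lambda_ix_i\otimes y_i$, $u=\frac1n\sum x_i$ and $v=\frac1n\sum y_i$ have norm one.

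Let $S$ be any slice and $\eps>0$. Using the Daugavet property in one variable at a time, we find $x\in B_A$ and $y\in B_B$ with $x\otimes y\in S$ such that $\|u+x\|$ and $\|v+y\|$ exceed $2-\eps/n$. Let $\alpha$ and $\beta$ be norming functionals of $u+x$ and $v+y$. The real parts of $\alpha(x)$, $\alpha(x_i)$, $\beta(y)$ and $\beta(y_i)$ all exceed $1-\eps$. Evaluating $\alpha\otimes\beta$, we get $\|z+x\otimes y\|\geq2-4\sqrt{2\eps}$. So $z$ is a Daugavet point. The last assertion follows from Bourgain's lemma \cite[Lemma II.1]{GGMS}, by which each non-empty relatively weakly open subset of the ball contains a convex combination of slices.
\end{proof}

\section{Examples of uniform algebras with the WODP}\label{sec:wodp}

We finish by showing that an algebra can be far from self-adjoint and still have the WODP. In both examples the point $x$ of Definition \ref{def:wodp} is built by means of a character which the given data do not involve.

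\begin{theorem}\label{thm:wodp}
The algebra $A(\D^\infty)$ has the WODP. So does $A_\Gamma$ if $\Gamma$ has no least strictly positive element.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_n,x',\eps$ and $S$ be as in Definition \ref{def:wodp}. Pick $x_0\in S$, and let $\mu$ be a measure representing the functional which defines $S$. Our operators will be contractions, so we may assume that $x_0,\dots,x_n,x'$ are trigonometric polynomials in the unit ball of the algebra.

In $A(\D^\infty)$, let $w$ be a coordinate on which none of them depends. Apply Lemma \ref{lem:peak} to $A(\D)\subseteq C(\T)$ and to the image of $|\mu|$ under $w$. We obtain $s\in\T$ and $a_0,a_1$ such that
\[
x=x_0\,a_0(w)+x'a_1(w)
\]
belongs to $S$. The operator $R$ which substitutes $s$ for $w$ is a contraction, fixes each $x_i$ and maps $x$ to $x'$.

We turn to $A_\Gamma$. Take a non-negative trigonometric polynomial $P$ on $G$ with integral one such that $\|P*u-u\|<\eps/2$ for $u\in\{x_1,\dots,x_n,x'\}$. Let $F\subseteq\Gamma$ be a finite set containing $0$ and the spectra of $P,x_0,\dots,x_n,x'$. Let $0<\eta<\eps/4$. By Lemma \ref{lem:peak}, followed by a rotation and by taking Fej\'er means, there are analytic polynomials $a_0,a_1$ on $\T$ and a Fej\'er kernel $\kappa$ with
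\[
|a_0|+|a_1|\leq1,\qquad\int|1-a_0|\,dm<\eta,\qquad\Big|1-\int a_1\kappa\,dm\Big|<\eta.
\]
It follows that $|\int a_0\kappa\,dm|<\eta$. Let $d\geq1$ bound the degrees of $a_0$, $a_1$ and $\kappa$.

If $\theta>0$, there is $0<\theta'<\theta$, and then $2\min\{\theta',\theta-\theta'\}\leq\theta$. Iterating this, we find $\gamma>0$ such that $2d\gamma$ is smaller than every strictly positive element of $F-F$. For $\zeta\in\T$ put $w=\zeta e_\gamma$ and
\[
x=x_0\,a_0(w)+x'a_1(w),\qquad Rf=P*(f\,\kappa(w))\quad(f\in C(G)).
\]
By the choice of $\gamma$, if $u$ has spectrum in $F$ and $a$ is a polynomial of degree at most $d$, then
\[
R(u\,a(w))=\Big(\int a\kappa\,dm\Big)P*u.
\]
In particular $R1=1$, and $R$ is a contraction because it is positive. The same formula gives $\|Rx_i-x_i\|<\eps$ and $\|Rx-x'\|<2\eta+\eps/2<\eps$. If $f\in A_\Gamma$, the spectrum of $f\kappa(w)$ lies in $\{\theta\geq-d\gamma\}$, and this set contains no negative element of $F$. Hence $R$ maps $A_\Gamma$ into itself.

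Finally, $x\in B_{A_\Gamma}$ and $|x-x_0|\leq2|1-a_0(w)|$. So the average over $\zeta\in\T$ of $\int|x-x_0|\,d|\mu|$ is at most $2\eta\|\mu\|$. If $\eta$ was chosen small enough, then $x\in S$ for some $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The positive assertions follow from Theorem \ref{thm:wodp} and \cite[Theorem 5.4]{MR}. If $n<\infty$, then $A(\D^n)$ is anchored by Proposition \ref{prop:anchored}(b). If $\gamma$ is the least strictly positive element of $\Gamma$ and $g=e_\gamma$, then $\bar g(f-\hat f(0))\in A_\Gamma$ for all $f\in A_\Gamma$, while $\bar g\notin A_\Gamma$. Thus $S_{\bar g}$ has rank one, and $A_\Gamma$ is anchored by Proposition \ref{prop:anchored}(a). In both cases Theorem \ref{thm:two} applies.
\end{proof}

\end{document}
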